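\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\defn[1]{\textsl{#1}}
\newcommand\cx{{\mathbb C}}
\newcommand\ints{{\mathbb Z}}
\newcommand\E{{\mathbb E}}
\newcommand\gras[2]{\mathcal{G}_{#1,#2}}
\newcommand\eps{\varepsilon}
\newcommand\om{\omega}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\sg{\sigma}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\re{Re}

\begin{document}

\title{Complex Grassmannian designs and the exponent of matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the size of a complex Grassmannian $3$-design is governed by the exponent $\om$ of matrix multiplication. Consider $m$-dimensional subspaces of $\cx^n$, with $m$ proportional to $n$ and $m<n/2$. Delsarte's linear programming method gives a lower bound of order $n^2$, and we prove that it can give no more. Nevertheless every $3$-design has at least $\lfloor n/3\rfloor^\om$ points, and when real weights are allowed the minimum size is $n^{\om+o(1)}$. With the recently announced value $\om=9/4$, the linear programming bound therefore has the wrong exponent. When $n=3m$ and $m$ is a power of $2$, we also construct $3$-designs with positive weights and $O(n^{2.41})$ points.
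\end{abstract}

\section{Introduction}

In this paper, we ask how close Delsarte's bounds come to the true size of a design in complex subspaces. Already for strength three, the answer depends on the complexity of matrix multiplication.

The linear programming method of Delsarte \cite{del} was carried to spheres by Delsarte, Goethals and Seidel \cite{dgs}, to real Grassmannians by Bachoc, Coulangeon and Nebe \cite{bcn}, and to complex Grassmannians by Roy \cite{roy}. For fixed strength and growing dimension, the evidence from spheres has favoured these bounds. Dillon \cite{dil} showed that the absolute bound has the right order for every strength if weights of either sign are allowed, and Arman, Bondarenko, Prymak and Radchenko \cite{abpr} attained that order for strength five with equal weights.

Much less is known for subspaces of large dimension. Roy's absolute bound for $3$-designs in $\cx^n$ is $n^2$. For subspaces of dimension $n/2$, the Pauli example in \cite{roy} is a $3$-design of size $2(n^2-1)$. For other dimensions proportional to $n$, Carath\'eodory's theorem gives weighted designs with $O(n^6)$ points, and a count of equations and unknowns suggests $n^4$. Orbits of the Clifford group \cite{zhu} have this last order in dimension $n/4$.

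Write $\gras{m}{n}$ for the set of $n\times n$ orthogonal projection matrices of rank $m$, where $1\le m\le n/2$, with its invariant probability measure. A \defn{signed $t$-design} is a finite set $S\subseteq\gras{m}{n}$ with real weights $w_P$ such that
\[
\sum_{P\in S}w_Pf(P)=\int f(P)\,dP
\]
for every polynomial $f$ of degree at most $t$ in the entries of $P$. It is a \defn{weighted $t$-design} if the weights are positive, and a \defn{$t$-design} if they are equal.

Let $T_d(A,B,C):=\tr(ABC)$ for $d\times d$ matrices, and let $R(d)$ be the least number of products $\alpha(A)\beta(B)\gamma(C)$ of linear forms with sum $T_d$. The \defn{exponent of matrix multiplication} is $\om:=\inf_{d\ge2}\log_dR(d)$. It satisfies $\om\ge2$ and
\[
d^\om\le R(d)=O(d^{\om+\eps})
\]
for every $\eps>0$ \cite[Chapter 15]{bcs}. The inequality $\om\le9/4$ is proved in \cite{oai1}, and equality is announced in \cite{oai2}. We have not verified the latter, and no proof below uses either result.

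Our main result is that for $m$ proportional to $n$ and $m<n/2$, the smallest signed $3$-design has $n^{\om+o(1)}$ points, while linear programming proves only order $n^2$. So if $\om=9/4$, then Delsarte's bound misses the size of every $3$-design by a factor of order at least $n^{1/4}$. We know of no earlier gap of this kind for designs of fixed strength. For positive weights we fall short of the exact exponent: along one family of Grassmannians we place it between $\om$ and $2.41$. Table \ref{tab} collects the results.

The closest earlier work is that of Grochow and Moore \cite{gm}, who used spherical $2$-designs to obtain $R(d)\le d^3-d+1$ and asked what higher strengths might give, and that of Chiantini, Hauenstein, Ikenmeyer, Landsberg and Ottaviani \cite{chilo}, who showed that writing $\tr(M^3)$ as a sum of cubes has exponent $\om$. Our lower bound is a short step from the latter. Most of the work lies in the converse, where every linear form must come from a projection of one prescribed rank.

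Section \ref{sec:moments} computes the third moment of $\gras{m}{n}$, and Section \ref{sec:bounds} deduces the lower bounds. Section \ref{sec:lp} finds the limit of linear programming. In Section \ref{sec:triads} we rewrite an arbitrary multiplication algorithm in terms of unitary matrices, and in Section \ref{sec:signed} we turn it into a signed design. Sections \ref{sec:positive} and \ref{sec:weighted} deal with positive weights.

\section{Moments}
\label{sec:moments}

In this section we describe $3$-designs by a single cubic identity.

Recall from \cite{roy} that $L^2(\gras{m}{n})$ is the sum of inequivalent irreducible representations $H_\mu$ of $U(n)$, one for each partition $\mu$ with at most $m$ parts. The highest weight of $H_\mu$ has positive part $\mu$. The space $H_t:=\bigoplus_{|\mu|\le t}H_\mu$ consists of polynomials of degree at most $t$. It contains all of them, since the positive entries of the weight of a monomial of degree $t$ sum to at most $t$. So our $t$-designs are those of \cite{roy}.

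\begin{lemma}
\label{lem:moment}
For $n\ge3$ and every traceless matrix $M$,
\[
\int\tr(MP)^3\,dP=\frac{2m(n-m)(n-2m)}{n(n^2-1)(n^2-4)}\,\tr(M^3).
\]
\end{lemma}

\begin{proof}
It suffices to treat Hermitian $M$. The left side is a symmetric cubic form in the eigenvalues of $M$, which sum to zero, so it is a multiple of $\tr(M^3)$. Take $M=E_{11}-I/n$, for which $\tr(M^3)=(n-1)(n-2)/n^2$. The entry $P_{11}$ has the beta distribution with parameters $m$ and $n-m$, whose third central moment is $2m(n-m)(n-2m)/(n^3(n+1)(n+2))$.
\end{proof}

\begin{lemma}
\label{lem:crit}
Let $m<n/2$. Suppose that $\sum w_P=1$, that $\sum w_PP=\frac mnI$, and that $\sum w_P\tr(MP)^3$ is a constant multiple of $\tr(M^3)$ on traceless Hermitian matrices. Then the weights $w_P$ define a signed $3$-design.
\end{lemma}

\begin{proof}
Put $\rho=m/n$ and $X=P-\rho I$. By polarization, $\sum w_PX^{\otimes3}$ is invariant under $U(n)$. Multiply its first two factors together. Since $X^2=(1-2\rho)X+\rho(1-\rho)I$ and $\rho\ne1/2$, we find that $\sum w_PX^{\otimes2}$ is invariant too. Thus each moment of order at most three equals its own average over $U(n)$, which is the corresponding integral.
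\end{proof}

\section{Bounds}
\label{sec:bounds}

\begin{table}
\renewcommand{\arraystretch}{1.5}
\begin{center}
\begin{tabular}{|l||c|c|}
\hline
 & Size & Range \\
\hline
Linear programming bound & $\Theta(n^2)$ & $\delta n\le m\le n/2$ \\
\hline
Smallest signed design & $\Theta(n^2)$ & $m=n/2$ \\
 & $n^{\om+o(1)}$ & $\delta n\le m<n/2$ \\
\hline
Smallest weighted design & $\ge\lfloor n/3\rfloor^\om$ & $m<n/2$ \\
 & $O(n^{2.41})$ & $n=3m$, $m=2^L$ \\
\hline
\end{tabular}
\caption{Designs of strength three in $\gras{m}{n}$, for fixed $\delta>0$.}
\label{tab}
\end{center}
\end{table}

In this section we give two lower bounds. The first is the stronger one when $m$ is large.

\begin{theorem}
\label{thm:lower}
If $m<n/2$ and $S$ is a signed $3$-design in $\gras{m}{n}$, then
\[
|S|\ge R(\lfloor n/3\rfloor)\ge\lfloor n/3\rfloor^\om.
\]
\end{theorem}

\begin{proof}
Choose three disjoint blocks of $d=\lfloor n/3\rfloor$ coordinates. Let $M$ have blocks $M_{12}=A$, $M_{23}=B$, $M_{31}=C$, and zeros elsewhere. Then $\tr(M^3)=3\tr(ABC)$. The constant $c$ in Lemma \ref{lem:moment} is nonzero, and comparing trilinear terms gives
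\[
\tr(ABC)=\frac2c\sum_{P\in S}w_P\tr(AP_{21})\tr(BP_{32})\tr(CP_{13}). \qedhere
\]
\end{proof}

The second bound is classical when $m=1$.

\begin{lemma}
\label{lem:small}
Every signed $3$-design in $\gras{m}{n}$ has at least $n^2(n+1)/(2m)$ points.
\end{lemma}

\begin{proof}
For an array $z_{jkl}$ symmetric in $j$ and $k$, define the vector $F_z(P)$ with entries $\sum_{j,k,l}z_{jkl}P_{ij}P_{lk}$. The arrays form the sum of two inequivalent irreducible representations of $U(n)$. One contains the array supported at $(1,1,2)$, for which $F_z(P)_i=P_{i1}P_{21}$. The other consists of the arrays $v_j\delta_{kl}+v_k\delta_{jl}$, for which $F_z(P)=(m+1)Pv$. So $z\mapsto F_z$ is injective.

Since $P^2=P$, the polynomial $\|F_z(P)\|^2$ has degree three. Hence if $F_z$ vanishes on the design $S$, then $z=0$. But $F_z(P)$ lies in the range of $P$, so $m|S|\ge n\binom{n+1}2$.
\end{proof}

\section{Linear programming}
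\label{sec:lp}

Let $d_\mu:=\dim H_\mu$, and let $Z_\mu\in H_\mu$ be the zonal polynomial at a fixed point $P_0$, with $Z_\mu(P_0)=\int Z_\mu^2=d_\mu$. Call $f=\sum c_\mu Z_\mu$ \defn{admissible} if $f\ge0$ on $\gras{m}{n}$, $c_0=1$, and $c_\mu\le0$ for $|\mu|>3$. The relative bound of \cite{roy} shows that every $3$-design has at least $f(P_0)$ points. The supremum of $f(P_0)$ is the \defn{linear programming bound}. The choice $f=(1+Z_{(1)})^2/n^2$ gives the absolute bound $n^2$.

\begin{theorem}
\label{thm:lp}
For each $\delta>0$ there is a constant $C_\delta$ such that, if $m\ge\max(3,\delta n)$, then $f(P_0)\le C_\delta n^2$ for every admissible $f$.
\end{theorem}

\begin{proof}
First we remove the degrees one and three. Let $(Jf)(P)$ be the average of $f(Q)$ over all $Q\in\gras{m}{n}$ with $PQ=0$. The operator $J$ preserves nonnegativity and acts on each $H_\mu$ as a real scalar. Let $\pi_\la$ be the Schur functor of a partition $\la$. By Schur's lemma for the unitary group of $\ker P$, the average of $\pi_\la(Q)$ is $r_\la\pi_\la(I-P)$, where
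\[
r_\la=\frac{\dim\pi_\la(\cx^m)}{\dim\pi_\la(\cx^{n-m})}\ge(\delta/3)^3\qquad(|\la|\le3).
\]
The entries of the matrices $\pi_\la(P)$ with $|\la|=j$ span the forms of degree $j$, and $\pi_\la(I-P)$ is $(-1)^j\pi_\la(P)$ plus terms of lower degree. So for odd $j$, the operator $\prod_{|\la|=j}(J+r_\la)$ maps $H_j$ into $H_{j-1}$, and it therefore kills every $H_\mu$ with $|\mu|=j$. Consequently
\[
g:=\prod_{|\la|\in\{1,3\}}\Big(\frac{J+r_\la}{1+r_\la}\Big)^2f=\sum b_\mu Z_\mu
\]
is admissible, with $b_\mu=0$ for $|\mu|\in\{1,3\}$. Expanding in powers of $J$ shows that $g(P_0)\ge f(P_0)\prod(r_\la/(1+r_\la))^2$. It remains to bound $g(P_0)$.

Choose $\mu$ with $|\mu|=2$ so that $F:=b_\mu d_\mu$ is largest. Then $g(P_0)\le1+2F$, and we may assume $F>0$. A product of positive definite kernels is positive definite, so $Z_\mu^2=\sum\kappa_\nu Z_\nu$ with $\kappa_\nu\ge0$ and $\kappa_0=d_\mu$.

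On a compact manifold with Ricci curvature at least $K>0$, an eigenfunction of the Laplacian with eigenvalue $\theta$ satisfies $\|\phi\|_4\le3^{\theta/(2K)}\|\phi\|_2$, by hypercontractivity \cite[Chapter 5]{bgl}. For $SU(n)$ with the trace metric we have $K=n/2$, and $Z_\mu$ has eigenvalue $4n\pm4$. Both representations with $|\nu|=2$ have dimension of order $n^4$, so for these
\[
\kappa_\nu=\frac1{d_\nu}\int Z_\mu^2Z_\nu\le\frac{3^{10}d_\mu}{\sqrt{d_\nu}}\le Cn^2
\]
with $C$ absolute. Taking $s=1/(2Cn^2)$, we get
\[
0\le\int g\,(1-sZ_\mu)^2\le1-2sF+s^2(d_\mu+2Cn^2F)=1-sF+s^2d_\mu.
\]
Thus $F=O(n^2)$.
\end{proof}

\section{Triads}
\label{sec:triads}

In this section we introduce the form of multiplication algorithm from which projections can be built.

A \defn{triad} of rank $r$ in dimension $d$ is a triple $U=(U_1,U_2,U_3)$ of $d\times r$ matrices with orthonormal columns. It is \defn{unitary} if $r=d$. Its trilinear form is
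\[
[U](A,B,C):=\tr(U_1^*AU_2)\tr(U_2^*BU_3)\tr(U_3^*CU_1).
\]
A \defn{unitary algorithm} in dimension $d$ is a list of unitary triads with real weights such that $\sum w_U[U]=T_d/d^2$. It is \defn{positive} if the weights are. For example, the $64$ triples of Pauli matrices with equal weights form a positive algorithm in dimension $2$. Tensor products of algorithms are algorithms, because $T_d\otimes T_e=T_{de}$.

\begin{lemma}
\label{lem:second}
In a unitary algorithm the weights sum to $1$, and for $i\ne j$,
\[
\sum w_U\tr(U_i^*AU_j)\tr(U_j^*BU_i)=\tr(AB)/d.
\]
\end{lemma}

\begin{proof}
Evaluate the defining identity at $(A,E_{bc},E_{ca})$ and sum over $c$. This gives the $(a,b)$ entry of $\sum w_U\tr(U_1^*AU_2)\,U_1U_2^*=A/d$. Taking the trace of both sides as linear maps of $A$ gives $\sum w_U=1$. Pairing with $B$ gives the second claim for $\{i,j\}=\{1,2\}$, and the other pairs follow by cyclic symmetry.
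\end{proof}

Call a random unit vector $u\in\cx^3$ \defn{balanced} if each $p_i:=|u_i|^2$ has mean $1/3$, and every product of at most three entries of $uu^*$ has mean zero unless it is invariant under changing the phases of the $u_i$. For a unitary triad $U$ in dimension $h$, the block matrix
\[
Q(u,U):=(u_i\overline{u_j}\,U_iU_j^*)_{i,j=1}^3
\]
belongs to $\gras{h}{3h}$. If $u$ is balanced, its mean is $I/3$ for each fixed $U$.

\begin{lemma}
\label{lem:piece}
Let $\E$ denote the mean over a balanced $u$ and, independently, over a unitary algorithm in dimension $h$. For a Hermitian block matrix $M$, put $\xi=\tr(M(Q-I/3))$ and $t=\sum_i(p_i-\frac13)\tr(M_{ii})/h$. Then, with Frobenius norms,
\begin{align*}
\E\xi^2&=h^2\,\E t^2+\frac2h\sum_{i<j}\E(p_ip_j)\|M_{ij}\|^2,\\
\E\xi^3&=h^3\,\E t^3+6\sum_{i<j}\E(tp_ip_j)\|M_{ij}\|^2+\frac{12}{h^2}\E(p_1p_2p_3)\re\tr(M_{12}M_{23}M_{31}).
\end{align*}
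\end{lemma}

\begin{proof}
We have $\xi=ht+\sum_{i\ne j}o_{ij}$, where $o_{ij}=\overline{u_i}u_j\tr(U_i^*M_{ij}U_j)$. The only products of the $o_{ij}$ that survive the mean over $u$ are $o_{ij}o_{ji}$, $o_{12}o_{23}o_{31}$ and its conjugate. Now use Lemma \ref{lem:second} and the definition of an algorithm.
\end{proof}

With weights of either sign, the restriction to triads does not change the exponent.

\begin{theorem}
\label{thm:unitary}
For each $\eps>0$ and each power of two $d$, there is a unitary algorithm in dimension $d$ with $O(d^{\om+\eps})$ triads.
\end{theorem}

\begin{proof}
We show that doubling the dimension adds only $O(R(d))$ triads. Let $U$ run over the Pauli algorithm, and let $\mathbf1=(I_2,I_2,I_2)$. Then
\[
\frac{T_{2d}}{4d^2}=[\mathbf1]\otimes\frac{T_d}{d^2}+\sum_Uw_U\big([U]-[\mathbf1]\big)\otimes\frac{T_d}{d^2}.
\]
The first term uses the algorithm in dimension $d$ once. For the rest, change one member of a triad at a time. It suffices to write $([U']-[U])\otimes T_d$ as a real combination of $O(R(d))$ unitary triads when $U$ and $U'$ differ in one member, say the second. We may multiply all members on the right by one unitary matrix, and change the three bases on the left. So we may assume $U=\mathbf1$ and $U'=(I,\Theta,I)$ with $\Theta=\diag(\theta_1,\theta_2)$.

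Identify a matrix $X$ with the form $A\mapsto\tr(AX)$. The forms of unitary triads are then the tensors $X\otimes Y\otimes Z$ with $X,Y,Z$ unitary and $ZYX=I$. Call such a triple \defn{closed}. Write $\langle ijk\rangle=E_{ii}\otimes E_{jj}\otimes E_{kk}$ and $c=\theta_1\overline{\theta_2}-1$. Then
\[
[U']-[U]=\big(c\langle122\rangle+\bar c\langle211\rangle\big)+\big(\bar c\langle212\rangle+c\langle121\rangle\big).
\]
By cyclic symmetry, we need only treat the first bracket.

Take closed triples $(X,Y,Z)$ and $(X',Y',Z')$ in dimension $d$, and cube roots of unity with $\alpha\beta\gamma=1$. The triple $(\alpha X\oplus X',\beta Y\oplus Y',\gamma Z\oplus Z')$ is closed. Averaging these nine triples against the real weight $c\bar\alpha+\bar c\alpha$ leaves
\[
c\langle122\rangle\otimes(X\otimes Y'\otimes Z')+\bar c\langle211\rangle\otimes(X'\otimes Y\otimes Z).
\]
So it suffices to write $(T_d,T_d)$ as a real combination of $O(R(d))$ pairs of the form $(X\otimes Y'\otimes Z',\,X'\otimes Y\otimes Z)$.

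Every matrix is a real multiple of a sum of two unitary matrices. Hence $T_d=\sum\la\,A\otimes B\otimes C$, with at most $8R(d)$ terms, each $\la$ real and each $A,B,C$ unitary. For each term put $D=(CB)^*$. The triples $(A,A^*,I)$, $(D,B,C)$ and $(D,D^*,I)$ are closed, and they give the pairs
\begin{align*}
\Pi_1&=(A\otimes B\otimes C,\;D\otimes A^*\otimes I),\\
\Pi_2&=(D\otimes A^*\otimes I,\;A\otimes B\otimes C),\\
\Pi_3&=(D\otimes A^*\otimes I,\;A\otimes D^*\otimes I).
\end{align*}
Since $T_d=\sum E_{ba}\otimes E_{cb}\otimes E_{ac}$, we have
\[
\sum\la\,A\otimes D^*=\sum\la\,A\otimes CB=d\sum_{a,b}E_{ba}\otimes E_{ab}.
\]
The right side is Hermitian and is unchanged when its factors are exchanged, so it also equals $\sum\la\,D\otimes A^*$. Therefore $\sum\la(\Pi_1+\Pi_2-\Pi_3)=(T_d,T_d)$.
\end{proof}

\section{Signed designs}
\label{sec:signed}

In this section we show that the exponent in Theorem \ref{thm:lower} is correct. We begin with first moments.

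\begin{lemma}
\label{lem:linear}
Every real diagonal $n\times n$ matrix is a real combination of $O(n/m)$ elements of $\gras{m}{n}$.
\end{lemma}

\begin{proof}
After subtracting a multiple of a diagonal projection, the matrix is traceless, so it has the form $\sum_as_a(E_{aa}-E_{a+1,a+1})$. By scaling, assume $|s_a|\le1$. Split the sum into $O(n/m)$ groups, each involving at most $m$ disjoint pairs of coordinates. The matrix $\diag(s,-s)$ is the difference of the two rank-one projections
\[
\frac12\begin{pmatrix}1\pm s&\sqrt{1-s^2}\\ \sqrt{1-s^2}&1\mp s\end{pmatrix}.
\]
So each group is a difference of two projections. Raise both to rank $m$ by adding the same diagonal projection on unused coordinates.
\end{proof}

\begin{theorem}
\label{thm:signed}
For each $\eps>0$ and all $3\le m\le n/2$, there is a signed $3$-design in $\gras{m}{n}$ with
\[
O\big((n/m)^3m^{\om+\eps}\big)
\]
points, where the constant depends only on $\eps$. If $m=n/2$, then $O(n^2)$ points suffice.
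\end{theorem}

\begin{proof}
The \defn{cost} of a linear functional on $H_3$ is the least number of point evaluations of which it is a real combination. We start with $\La=\int$ and subtract functionals of small cost until nothing remains, always calling the remainder $\La$. Every functional we use is \defn{toric}, meaning invariant under conjugation by diagonal unitary matrices. Put $x_a=P_{aa}$ and $q_{bc}=|P_{bc}|^2$ for $b\ne c$. A toric functional vanishes on all monomials except products of the $x_a$, the monomials $q_{bc}$ and $x_aq_{bc}$, and the \defn{triangles} $P_{ab}P_{bc}P_{ca}$ with $a,b,c$ distinct.

\medskip\noindent\textsl{Step 1: triangles.}
The integral has the same real value on all triangles. If $m=n/2$ this value is zero by Lemma \ref{lem:moment}, and we skip this step.

Let $h_0$ be the largest power of two not exceeding $m/2$. For each power of two $h\le h_0$, an \defn{$h$-cell} is an interval $\{jh+1,\ldots,jh+h\}$ contained in $\{1,\ldots,n\}$. For three distinct indices, take the largest $h\le h_0$ for which they lie in three distinct $h$-cells. This partitions the $3$-subsets into \defn{boxes}, each consisting of all transversals of three $h$-cells. There are $O((n/m)^3)$ boxes with $h=h_0$. If $h<h_0$, then either two of the cells form a $2h$-cell or one of them is the last $h$-cell, so there are $O((n/h)^2)$ boxes.

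For each box, place $Q(u,U)$ on its three cells and a fixed diagonal projection of rank $m-h$ elsewhere. Let the entries of $\sqrt3\,u$ be independent uniform fourth roots of unity, and let $U$ run over the algorithm of Theorem \ref{thm:unitary}. By Lemma \ref{lem:piece}, the resulting functional is toric. It has value $1/(27h^2)$ on the triangles of the box and $0$ on all others. Subtracting multiples of these functionals makes $\La$ vanish on all triangles, at a total cost of $O((n/m)^3m^{\om+\eps})$.

\medskip\noindent\textsl{Step 2: pairs.}
Here and in Step 3 we use the following construction. Choose $2j$ coordinates, where $j\in\{1,2\}$, and a toric functional $\sg$ on the copy of $\gras{j}{2j}$ there which kills all polynomials of degree at most one. Let $D$ be a real diagonal matrix on the other coordinates, and write $D=\sum\rho_{Q'}Q'$ with $Q'\in\gras{m-j}{n-2j}$ by Lemma \ref{lem:linear}. Define
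\[
(\sg*D)(f):=\sum\rho_{Q'}\,\sg\big(Q\mapsto f(Q\oplus Q')\big).
\]
A monomial contributes only if it has degree at least two in $Q$, and hence degree at most one in $Q'$. Also $\sum\rho_{Q'}=\tr(D)/(m-j)$. So $\sg*D$ is toric, depends linearly on $D$ alone, and has cost $O(n/m)$.

Take the two coordinates $b,c$. The toric polynomials of degree at most three on $\gras{1}{2}$ have basis $1,x_b,q_{bc},x_bq_{bc}$. Let $\sg_0$ and $\sg_1$ be the members of the dual basis corresponding to $q_{bc}$ and $x_bq_{bc}$. Each $\sg_i*D$ vanishes on triangles, and on monomials divisible by $q_{b'c'}$ for any other pair. Subtract $\sg_0*D$ with $D_{aa}=\La(x_aq_{bc})$. Then $\La(x_aq_{bc})=0$ for $a\ne b,c$. The identities $\tr P=m$ and $(P^2)_{bc}P_{cb}=q_{bc}$ now give
\[
m\La(q_{bc})=\La\big((x_b+x_c)q_{bc}\big)=\La(q_{bc}),
\]
so all three quantities vanish. The one remaining value $\La(x_bq_{bc})$ is removed by a functional $\sg_1*D$. Treating all pairs costs $O(n^3/m)$.

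\medskip\noindent\textsl{Step 3: the diagonal.}
Now $\La$ kills the span $N\subseteq H_3$ of the monomials containing an off-diagonal entry. We have $x_b-x_b^2=\sum_{c\ne b}q_{bc}$ and $\sum x_a=m\ge3$. Using these relations, every element of $H_3$ is congruent modulo $N$ to a combination of the monomials $x_ax_bx_c$ with $a,b,c$ distinct. Let $\Omega$ be the set of diagonal projections, viewed as $m$-subsets. These monomials are independent on $\Omega$, because the inclusion matrix of $3$-subsets in $m$-subsets has rank $\binom n3$ when $3\le m\le n-3$ \cite{got}. So a functional that kills $N$ depends only on restrictions to $\Omega$.

For $b\ne1$, let $s$ be the least index outside $\{1,b\}$. For $c\notin\{1,b,s\}$, let $\sg_{b,c}$ be the sum of the evaluations at $\{b,c\}$ and $\{1,s\}$, minus those at $\{1,c\}$ and $\{b,s\}$. Let $V$ be spanned by all the $\sg_{b,c}*D$ and by the evaluations at $n$ linearly independent elements of $\Omega$. Every member of $V$ kills $N$ and, by linearity in $D$, has cost $O(n^3/m)$.

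Suppose $V$ annihilates $f\in H_3$. Taking $D$ to be a diagonal projection shows that
\[
K\mapsto f(K\cup\{b\})-f(K\cup\{1\}),
\]
defined on $(m-1)$-subsets avoiding $1$ and $b$, is invariant under every transposition $(s\;c)$. So it is a constant $\la_b$. Then $f-\sum\la_bx_b$ is invariant on $\Omega$ under every transposition $(1\;b)$, so it too is constant. Thus $f$ is linear on $\Omega$, and it vanishes there because it vanishes at $n$ independent points. Hence $\La(f)=0$, which shows that $\La\in V$.

Finally, $n^3/m\le(n/m)^3m^\om$.
\end{proof}

Combining this with Theorem \ref{thm:lower} and Lemma \ref{lem:small} gives the following.

\begin{corollary}
If $n^{1-o(1)}\le m<n/2$, then the smallest signed $3$-design in $\gras{m}{n}$ has $n^{\om+o(1)}$ points. If $3\le m\le n^{o(1)}$, it has $n^{3+o(1)}$ points.
\end{corollary}

\section{Positive algorithms}
\label{sec:positive}

The proof of Theorem \ref{thm:unitary} depends on negative weights. In this section we obtain positive algorithms from the group-theoretic constructions of Cohn, Kleinberg, Szegedy and Umans \cite{cksu}. Our first tool is Behrend's sphere argument \cite{beh}.

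\begin{lemma}
\label{lem:behrend}
Fix an integer $\Delta\ge1$ and $\eps>0$. For every $g$ there is a list of $O(g^{1+\eps})$ vectors of angles $(\phi_1,\ldots,\phi_g)$ with the following property. Every trigonometric polynomial in at most three of the angles, of degree at most $\Delta$ in each, has the same average over the list as over the torus.
\end{lemma}

\begin{proof}
Fix $D$ with $(D+1)/(D-2)\le1+\eps$, and take the least $q$ with $q^{D-2}\ge Dg$. Some $g$ points $v_1,\ldots,v_g$ of $\{0,\ldots,q-1\}^D$ have the same length. No three are collinear, so any three of the vectors $(1,v_s)$ are linearly independent. A nontrivial combination of three with integer coefficients in $[-\Delta,\Delta]$ remains nonzero modulo $p=3\Delta q+1$. Take $\phi_s=2\pi\,\chi\cdot(1,v_s)/p$, for $\chi\in\ints_p^{D+1}$.
\end{proof}

Call triads $U$ and $V$ \defn{orthogonal} if $U_i^*V_i=0$ for $i=1,2,3$.

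\begin{corollary}
\label{cor:merge}
Given $g$ mutually orthogonal triads $U^1,\ldots,U^g$ of rank $d/g$ in dimension $d$, there are $O(g^{1+\eps})$ unitary triads whose forms have average $\sum_s[U^s]$.
\end{corollary}

\begin{proof}
For $j=1,2,3$, let $W_j$ have column blocks $e^{\mathrm ij\phi_s}U_j^s$. The terms of $[W]$ carry factors $e^{\mathrm i(\phi_s+\phi_{s'}-2\phi_{s''})}$, which average to zero unless $s=s'=s''$.
\end{proof}

Subsets $A_1^j,A_2^j,A_3^j$ ($1\le j\le k$) of a finite Abelian group $G$ have the \defn{simultaneous triple product property} \cite{cksu} if the following holds. Whenever
\begin{equation}
\label{eq:stpp}
(a_2-a_1)+(a_3-a_2')+(a_1'-a_3')=0,
\end{equation}
with $(a_1,a_2)\in A_1^j\times A_2^j$, $(a_2',a_3)\in A_2^{j'}\times A_3^{j'}$ and $(a_3',a_1')\in A_3^{j''}\times A_1^{j''}$, we have $j=j'=j''$ and $a_i=a_i'$ for each $i$. The next lemma is essentially the construction with exponent $2.41$ in \cite{cksu}. We include the derivation because we need the extra condition $k\le b$.

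\begin{lemma}
\label{lem:stpp}
There is such a family in which every set has size $b$, the numbers $k\le b$ are powers of two, and $|G|/k\le b^{2.408}$.
\end{lemma}

\begin{proof}
We use a theorem of Coppersmith and Winograd \cite{cw}, in the form \cite[Theorem 3.3]{cksu}. For every $C<3/2^{2/3}$ and infinitely many $w$, there is a set $\mathcal U\subseteq\{1,2,3\}^w$ of size at least $C^w$ such that, for any permutations $\pi_1,\pi_2,\pi_3$ of $\mathcal U$ not all equal, some $u\in\mathcal U$ and some position $l$ satisfy at least two of the equations $(\pi_iu)_l=i$.

Concatenate the elements of $\mathcal U$ in every possible order. This gives $k_0=|\mathcal U|!$ words of length $N=w|\mathcal U|$, all with the same composition. For any words $x^1,x^2,x^3$, not all equal, some position satisfies at least two of the equations $x^i_l=i$. Since $k_0\ge(C^w/e)^{|\mathcal U|}$, we may arrange that $k_0^3\ge6.74^N$ and $N\ge100$.

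Let $K=\ints_{10}\setminus\{1,-2\}$, so that $-1-K=K$. To a symbol $s$ assign the sets $A_s=\{-1\}$, $A_{s+1}=\{0\}$ and $A_{s+2}=K$, with subscripts modulo $3$. Then $A_{i+1}-A_i$ is $\{1\}$ if $i=s$, and is $K$ otherwise. To a word assign the products of these sets in $\ints_{10}^N$. If the three words in \eqref{eq:stpp} are not all equal, then in some position two brackets equal $1$ and the third is not $-2$, which is impossible. If they are equal, then $a_i=a_i'$, since only one set in each position has more than one element.

Now take the product of this family with its two cyclic shifts. We obtain $k_0^3$ triples of sets of size $b=8^N$ in a group of order $1000^N$. Keep $k$ of them, where $k$ is the largest power of two not exceeding $6.74^N$. Then $\log_b(|G|/k)\le\log_8(1000/6.74)+1/300<2.408$.
\end{proof}

We will apply this family recursively, as in Sch\"onhage's argument \cite{sch}, but we must keep the columns of our matrices orthonormal. A \defn{$g\times c$ array} in dimension $d$ is a table of triads of rank $d/g$, with $g$ rows and $c$ columns, in which triads from different rows are orthogonal. Its form is the sum of the forms of its entries. Fix $k$, $b$ and $G$ from Lemma \ref{lem:stpp}.

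\begin{lemma}
\label{lem:array}
Suppose $k\mid g$ and $b\mid c$. Given a $g\times c$ array in dimension $d$ with form $F$, there are $|G|$ arrays of shape $(gb/k)\times(c/b)$ in dimension $db$ whose forms have average $F\otimes T_b/b^3$.
\end{lemma}

\begin{proof}
Label the rows $(\rho,j)$ with $1\le j\le k$, and the columns $(\gamma,\tau)$ with $\tau\in\ints_b$. List $A_i^j$ as $\{a_i^j(s):s\in\ints_b\}$. For a character $\chi$ of $G$, define unit vectors in $\cx^b$ by
\[
v_i^{j,\tau}(s):=b^{-1/2}e^{2\pi\mathrm i\tau s/b}\chi(a_i^j(s)).
\]
In row $(\rho,\tau)$ and column $\gamma$ of the new array, place the triad $W$ in which $W_i$ has the $k$ column blocks
\[
U_i^{(\rho,j),(\gamma,\tau)}\otimes v_i^{j,\tau},\qquad1\le j\le k.
\]
Blocks with different $(\rho,j)$ are orthogonal in the first factor. Blocks with the same $(\rho,j)$ and different $\tau$ are orthogonal in the second. So this is an array.

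Evaluate $[W]$ at $(A\otimes E_{s_1s_2},B\otimes E_{s_2's_3},C\otimes E_{s_3's_1'})$. We get a sum over $j,j',j''$, in which $\chi$ is applied to the left side of \eqref{eq:stpp}. Averaging over $\chi$ forces $j=j'=j''$ and $s_i=s_i'$, and then the factors involving $\tau$ cancel. So the average of $[W]$ is $\sum_j[U^{(\rho,j),(\gamma,\tau)}]\otimes T_b/b^3$.
\end{proof}

\begin{theorem}
\label{thm:positive}
For each power of two $d$, there is a positive unitary algorithm in dimension $d$ with $O(d^{2.41})$ triads.
\end{theorem}

\begin{proof}
Fix a large integer $l$, and put $c=b^l$ and $B=kb^l$. Take any $c$ unitary triads $U^1,\ldots,U^c$ in one dimension. For each $(y,z)\in\ints_k^2$, form the $k\times c$ array with $(x,\gamma)$ entry
\[
(U_1^\gamma\otimes e_x,\;U_2^\gamma\otimes e_{x+y},\;U_3^\gamma\otimes e_{x+z}).
\]
The forms of these $k^2$ arrays sum to $\sum_\gamma[U^\gamma]\otimes T_k$. Since $k\mid b$, we may apply Lemma \ref{lem:array} $l$ times. This gives $k^2|G|^l$ arrays with one column and $g=k(b/k)^l$ rows. Apply Corollary \ref{cor:merge} to each, with $\eps=0.001$. We obtain a fixed number $K$ of unitary triads whose forms have average
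\[
\Big(\frac1c\sum_\gamma[U^\gamma]\Big)\otimes\frac{T_B}{B^2}.
\]
Moreover $K/c=O(k^3(|G|/k)^lB^{0.001})$, which is at most $B^{2.41}$ once $l$ is large.

Start from the trivial algorithm in dimension $1$, and repeat the following. Divide the triads of each weight into groups of $c$, and replace each group by the $K$ triads above. A triad left over is first split into $c$ equal copies. A weight $w$ becomes $wc/K$ or $w/K$, so after $s$ rounds there are at most $s+1$ distinct weights. The size $N_s$ of the algorithm in dimension $B^s$ therefore satisfies
\[
N_{s+1}\le B^{2.41}N_s+(s+1)cK,
\]
and $N_s=O(B^{2.41s})$. For the other powers of two, tensor with the Pauli algorithm a bounded number of times.
\end{proof}

\section{Weighted designs}
\label{sec:weighted}

With positive weights we can no longer correct the diagonal afterwards. Instead we let the diagonal blocks fluctuate by exactly the right amount at every scale.

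\begin{theorem}
\label{thm:weighted}
If $m$ is a power of two, then $\gras{m}{3m}$ contains a weighted $3$-design with $O(m^{2.41})$ points.
\end{theorem}

\begin{proof}
Let $n=3m$; we may assume $m\ge32$. Use the $h$-cells of Section \ref{sec:signed}, now for all powers of two $h\le m$. Fix a traceless Hermitian matrix $M$, and let $\mu_h(a)$ be the mean of its diagonal over the $h$-cell containing $a$. Put
\[
F_h:=\sum_a\mu_h(a)^3+3\sum_{a,b}\mu_h(a)|M_{ab}|^2+\sum_{a,b,c}M_{ab}M_{bc}M_{ca},
\]
where the indices in each sum lie in distinct $h$-cells. Then
\[
\tr(M^3)=F_1=F_m+\sum_{h<m}(F_h-F_{2h}).
\]
For each term on the right, we construct a random $P\in\gras{m}{n}$, independent of $M$ and with mean $I/3$, such that $\E\tr(MP)^3$ is a fixed positive multiple of that term. By Lemma \ref{lem:crit}, a suitable mixture of these is a weighted $3$-design.

\medskip\noindent\textsl{The top term.}
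Take $P=Q(u,U)$, with $U$ from Theorem \ref{thm:positive} in dimension $m$. Let $u$ have independent uniform phases, and let $(p_1,p_2,p_3)$ have the Dirichlet distribution with all parameters $s=m^2$. By Carath\'eodory's theorem, we may replace $u$ by a vector with boundedly many values, keeping the moments of $uu^*$ up to order three. Let $\nu_1,\nu_2,\nu_3$ be the values of $\mu_m$. They sum to zero, so $t=\sum p_i\nu_i$. With $K=3s(3s+1)(3s+2)$, the Dirichlet moments give
\[
\E t^3=\frac{2s}K\sum\nu_i^3,\qquad\E(tp_ip_j)=\frac{s^2}K(\nu_i+\nu_j),\qquad\E(p_1p_2p_3)=\frac{s^3}K.
\]
By Lemma \ref{lem:piece}, $\E\tr(MP)^3=2m^4F_m/K$. This uses $O(m^{2.41})$ points.

\medskip\noindent\textsl{The other terms.}
Fix $h<m$, and put $e=\mu_h-\mu_{2h}$. Call $(a,b)$ \defn{near} if $a$ and $b$ lie in opposite halves of one $2h$-cell, in which case $e(b)=-e(a)$. Call $(a,c)$ \defn{far} if they lie in different $2h$-cells. Let $\mathcal T$ be the set of triples $(a,b,c)$ with $(a,b)$ near and $(a,c)$ far, so that $|\mathcal T|=nh(n-2h)$. Then $F_h-F_{2h}=3(\Sigma_1+\Sigma_2+\Sigma_3+\Sigma_4)$, where
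\begin{align*}
\Sigma_1&=\sum_ae(a)^2\mu_{2h}(a),&\Sigma_2&=\sum_{\text{near}}\mu_{2h}(a)|M_{ab}|^2,\\
\Sigma_3&=\sum_{\text{far}}e(a)|M_{ac}|^2,&\Sigma_4&=\sum_{\mathcal T}\re M_{ab}M_{bc}M_{ca}.
\end{align*}

A \defn{tile} is an ordered triple of distinct $h$-cells, the first two of which form a $2h$-cell. There are $O(n/h)$ partitions of the coordinates into tiles which together use all tiles equally often. To see this, let $v=n/(2h)$. Hanani \cite{han} showed that for every multiple $v\ne6$ of three, there are $v-1$ partitions of $v$ points into triples which cover each pair twice. For $v=6$, use all ten partitions. Take the $2h$-cells as points, and use each partition six times, so that each of its triples appears in every order $(C_1,C_2,C_3)$. With primes denoting halves, cut this triple into the tiles $(C_1',C_1'',C_3')$ and $(C_2',C_2'',C_3'')$. Then repeat everything with the first two cells of each tile exchanged.

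Next we choose $u$. Let $\phi$ be a uniform angle, and put
\begin{gather*}
y=\sqrt{2Y}\cos\phi,\qquad z=\sqrt{2Z}\cos(2\phi+\psi),\\
p_1=\tfrac13+y-\tfrac z2,\qquad p_2=\tfrac13-y-\tfrac z2,\qquad p_3=\tfrac13+z.
\end{gather*}
The constants $Y,Z,\psi$ will be chosen below so that each $p_i$ is positive. Moments of odd degree in $y$ vanish, $\E z=\E z^3=0$, and
\[
\E y^2=Y,\qquad\E z^2=Z,\qquad W:=\E(y^2z)=Y\sqrt{Z/2}\,\cos\psi.
\]
By the Fej\'er--Riesz theorem, $p_i=|f_i(e^{\mathrm i\phi})|^2$ for polynomials $f_i$ of degree at most two. Let $u(\phi)=(f_1,e^{7\mathrm i\phi}f_2,e^{49\mathrm i\phi}f_3)$. Consider a product of at most three entries of $uu^*$ which is not phase invariant. The exponentials contribute a nonzero multiple of $7$ to its frequencies, and the $f_i$ contribute at most $6$ in absolute value. So $u$ is balanced.

Now choose independently one of our partitions, a triad $U$ from Theorem \ref{thm:positive} in dimension $h$, and angles $\phi_1,\ldots,\phi_{n/(3h)}$ from Lemma \ref{lem:behrend} with $\Delta=153$ and $\eps=0.1$. Let $P$ be the direct sum of the matrices $Q(u(\phi_s),U)$, one on each tile. It has rank $m$ and mean $I/3$. It takes $O((n/h)^{2.1}h^{2.41})$ values, and the sum of this over $h$ is $O(m^{2.41})$.

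For a fixed partition and triad, $\tr(MP)=\sum_s\xi_s$, where $\xi_s$ is a trigonometric polynomial in $\phi_s$ of degree at most $51$ and mean zero. So $\E\tr(MP)^3=\sum_s\E\xi_s^3$. Write $(a_1,a_2,a_3)=(a,b,c)$. By Lemma \ref{lem:piece}, this moment is $n/3$ times the average over $\mathcal T$ of
\begin{equation}
\label{eq:local}
h^2\,\E t^3+6h\sum_{i<j}\E(tp_ip_j)|M_{a_ia_j}|^2+12\,\E(p_1p_2p_3)\re M_{ab}M_{bc}M_{ca},
\end{equation}
where
\begin{align*}
t&=2y\,e(a)+z\big(\mu_h(c)-\mu_{2h}(a)\big)\\
&=(2y+z)\,e(a)+z\big(\mu_h(c)-\mu_h(a)\big).
\end{align*}
Direct expansion gives
\begin{align*}
\alpha&:=\E\big((y+\tfrac z2)p_1p_3\big)=\tfrac Y3+\tfrac Z{12}+W,\\
\beta&:=-\E(zp_1p_2)=\tfrac Z3+W,\\
\gamma&:=\E(p_1p_2p_3)=\tfrac1{27}-\tfrac Y3-\tfrac Z4-W.
\end{align*}
For $\E t^3$ and for the pair $(1,2)$, use the first expression for $t$. Since $M$ is traceless, the average of $\mu_h(c)-\mu_{2h}(a)$ over $c$ is $-n\mu_{2h}(a)/(n-2h)$. For the pair $(1,3)$, use the second expression. Its last term is antisymmetric in $a$ and $c$, so it contributes nothing. The pair $(2,3)$ contributes the same as $(1,3)$. Altogether, the average of \eqref{eq:local} is
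\[
\frac{12}{|\mathcal T|}\Big(-nh^3W\,\Sigma_1+\frac{nh\beta}2\,\Sigma_2+2h^2\alpha\,\Sigma_3+\gamma\,\Sigma_4\Big).
\]
Put $\eta=1/(2h^2)$ and $\theta=1/(nh)$. All four coefficients equal $\gamma$ when
\begin{gather*}
\gamma=\frac1{27(1+\eta)(1+\theta)},\qquad Y=3\gamma\Big(\eta-\frac\theta2+\frac{3\eta\theta}2\Big),\\
Z=\frac{2\theta}{9(1+\theta)},\qquad W=-2\eta\theta\gamma.
\end{gather*}

It remains to check that these values can occur. We have $\eta\le1/2$, $\theta\le1/96$ and $\theta\le\eta/3$. Hence $\frac52\eta\gamma\le Y\le\frac1{27}$, and $|W|/Y\le\theta\le\sqrt{Z/2}$, so a suitable $\psi$ exists. Also $|y|<0.273$ and $|z|<0.07$, so each $p_i$ is positive.
\end{proof}

Several questions remain open. We do not know whether positive unitary algorithms attain the exponent $\om$. If they do, the proof above gives weighted $3$-designs with $m^{\om+o(1)}$ points, matching Theorem \ref{thm:lower}. We also do not know how to extend Theorem \ref{thm:weighted} to other ratios $m/n$, or to equal weights.

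\end{document}
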